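# KAM tori with monodromy down to the splitting of a pinched torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We perturb an integrable Hamiltonian system with a focus-focus equilibrium and determine how close to the pinched torus the KAM tori survive. The answer is governed by the size $d$ of the splitting of the stable and unstable manifolds. This is at most of the order $\varepsilon$ of the perturbation, and it may be far smaller. If the eigenvalues are not real, the KAM tori form a Whitney smooth bundle with monodromy over an annulus of energy-momentum values with inner radius $O(d)$. A converse theorem bounds the hole from below in terms of the splitting. In particular, primary invariant tori accumulate on the equilibrium if and only if the pinched torus does not split. For real eigenvalues, as in the spherical pendulum, the inner radius is $O(d+e^{-c/\varepsilon})$, and neither term can be dropped.

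## 1 Introduction

This paper concerns the Liouville tori that lie very close to a pinched torus of an integrable system with two degrees of freedom. They form a nontrivial bundle over a punctured disc of values of the energy-momentum map $H$. We ask how much of this bundle is left after a perturbation of size $\varepsilon$.

Zung [14] proved the Kolmogorov condition near a pinched torus. Rink [10] showed that the KAM tori over a fixed annulus around the singular value form a Whitney smooth bundle with monodromy. Broer, Cushman, Fassò and Takens [2] obtained such a bundle over any relatively compact set of regular values on which the Kolmogorov condition holds. In both theorems the set is chosen first and the perturbation afterwards. They do not say how near the singular fibre the tori of a given perturbation come.

More is known near separatrices of codimension one. Medvedev [8] and Biasco and Chierchia [1] estimate the measure of the tori there. For area-preserving maps, Lazutkin [7] and Treschev [11] compare the width of the stochastic layer with the splitting of the separatrices. Katok and Krikorian [5] prove that a non-split separatrix of a nearly integrable map is accumulated by invariant circles; see also Kong and Wang [6]. These results do not cover a pinched torus. It has codimension two, the tori around it belong to different energy levels, and the isoenergetic twist vanishes arbitrarily close to it, as Dullin and Vũ Ngọc showed for non-real eigenvalues [4].

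We measure the splitting by a function $\Delta$ on the circle of homoclinic orbits, and we write $d=\|\Delta\|_{C^k}$. Theorem 5.2 states that KAM tori fill the shell $r<|H|<2r$ up to a proportion $O(\sqrt{\eta(r)})$, where
$$\eta(r)=\varepsilon+\frac dr+\nu\log\frac1r .$$
Here $\nu=0$ if the eigenvalues are not real, and $\nu=\varepsilon$ if they are. One smooth bundle with monodromy interpolates the tori of all shells in which $\eta$ is small. So the bundle always reaches down to $|H|=O(\varepsilon)$, with no logarithmic loss. For non-real eigenvalues it reaches $|H|=O(d)$, and it covers the whole punctured disc if $d=0$.

For non-real eigenvalues we also prove a converse (Theorem 6.2). The distance $\ell$ from the perturbed equilibrium to the union of all primary invariant tori, smooth or not, satisfies
$$c\,\min(\max\Delta,\,-\min\Delta)\ \le\ \ell^2\ \le\ C\,\|\Delta\|_{C^k}.$$
No transversality or genericity is assumed. In a family whose splitting first appears at order $\varepsilon^j$, the distance is of exact order $\varepsilon^{j/2}$. The proportion $\sqrt{d/r}$ of lost tori is sharp as well.

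Rescaling the return map near a separatrix is a familiar idea, used in [5] and [11]. Here we rescale the flow and remove a constant time from every turn. What remains satisfies the Kolmogorov condition uniformly at all scales, so the vanishing twist does no harm. The local conjugacies are glued by Rink's method. The converse uses the spiralling that produces Devaney's horseshoes near a saddle-focus [3].

## 2 Mathematical background

We take the setting of [10]. Let $H=(H_1,H_2)$ be a pair of commuting real analytic functions on a four-dimensional analytic symplectic manifold $M$. Assume that the fibres near $\Lambda=H^{-1}(0)$ are compact and connected, and that their only singular point is a focus-focus point $m\in\Lambda$. Then $\Lambda$ is a pinched torus. We work in a fixed relatively compact neighbourhood $U$ of $\Lambda$ and write $M_\rho=\{|H|<\rho\}\subset U$.

By the normal form of Vey and Eliasson (see [12] and [10, §2]) we may assume that there are analytic canonical coordinates $q=q_1+iq_2$, $p=p_1+ip_2$ near $m$ in which
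$$z:=H_2+iH_1=\bar q\,p .$$
Flowing for time $\theta$ along $X_{H_1}$ and time $t$ along $X_{H_2}$ sends $(q,p)$ to $(e^{t+i\theta}q,\,e^{-t+i\theta}p)$.

The unperturbed Hamiltonian is $F_0=f_0(H)$ with $f_0$ analytic. As in [10], we assume that $m$ is linearly unstable, that is, $\partial_2f_0(0)\ne0$. After adding a constant and rescaling time,
$$f_0(0)=0,\qquad \nabla f_0(0)=(\alpha,1).$$
The eigenvalues at $m$ are $\pm1\pm i\alpha$.

Fix a small $b$ such that the chart contains $|q|,|p|\le5b$. Let $2L$ be the time that $X_{H_2}$ needs on $\Lambda$ to go from the circle $|q|=b$ to the circle $|p|=b$. We may assume $L\ge10$. Let $\iota(\theta,t,H)$ be the image of $(q,p)=(b,z/b)$ under the joint flow for time $(\theta,t+L)$. The map $\iota$ is locally canonical for $d\theta\wedge dH_1+dt\wedge dH_2$, with $\theta\in\mathbb R/2\pi\mathbb Z$.

For small $|H|$ the map $\iota$ is injective on the *tube* $|t|\le L+1$. The tube and the *polydisc* $|q|,|p|\le b$ together cover a neighbourhood of $\Lambda$. We fix $\rho$ so small that this holds for $|H|\le20\rho$. We shall decrease $\rho$ a few more times, independently of the perturbation.

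For $H\neq0$, the map $\iota$ covers the Liouville torus. The deck group is generated by the translation of $(\theta,t)$ over
$$(\Theta,T)(H)=(\arg z,\,-\log|z|)+\nabla S(H),\tag{2.1}$$
with $S$ analytic at $0$. This is the formula of Vũ Ngọc [13]. To see it, note that the joint flow carries the section $(b,z/b)$ through the tube to the section $(\bar z/b,b)$. The time needed is analytic in $H$, and it is a gradient because both sections are Lagrangian. The further time $(\arg z,\log(b^2/|z|))$ leads back to the first section. The multivaluedness of $\Theta$ is the monodromy.

Let $k_0$ be the integer of Theorem 5.1 below and put $k=k_0+2$. We consider a $C^\infty$ Hamiltonian $F$ for which
$$\varepsilon:=\|F-F_0\|_{C^{k+6}(U)}$$
is positive and small. The letters $c$ and $C$, and the constants in $O(\cdot)$, depend only on the integrable system and the choices above.

The equilibrium continues to a hyperbolic equilibrium $m_F$ of $X_F$. Its unstable and stable manifolds $W^u$ and $W^s$ are Lagrangian. By the stable manifold theorem, their compact pieces are $O(\varepsilon)$-close in $C^{k+3}$ to the unperturbed ones. On their first passage through the tube they are therefore graphs of closed one-forms,
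$$H=\zeta^u(\theta,t)\quad(t\le2),\qquad H=\zeta^s(\theta,t)\quad(t\ge-2).$$
We define the *splitting function* and two measures of its size by
$$\Delta(\theta)=\zeta_1^u(\theta,0)-\zeta_1^s(\theta,0),\qquad d=\|\Delta\|_{C^k},\qquad d_*=\min(\max\Delta,-\min\Delta).$$
We show in the next proof that $\Delta$ has mean zero. Hence $0\le d_*\le d\le C\varepsilon$, and $d_*=0$ only if $\Delta\equiv0$. In that case $\zeta^u=\zeta^s$, and we say that the pinched torus *does not split*. Finally, put
$$\nu=\begin{cases}0&\text{if }\alpha\ne0,\\ \varepsilon&\text{if }\alpha=0,\end{cases}\qquad\quad \eta(r)=\varepsilon+\frac dr+\nu\log\frac1r .$$

## 3 Adapted coordinates

We first move $\Lambda$ onto $W^u\cup W^s$ as far as the splitting allows. Fix a smooth function $\chi$ with $\chi(t)=0$ for $t\le-\frac12$ and $\chi(t)=1$ for $t\ge\frac12$.

**Proposition 3.1.** *There is a symplectic embedding $\Xi:M_{16\rho}\to M$ with $\Xi(m)=m_F$ and $\|\Xi-\mathrm{id}\|_{C^{k+2}}\le C\varepsilon$ such that*
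$$G:=F\circ\Xi=f(H)+R,\qquad \|R\|_{C^{k+2}}\le C\varepsilon,$$
*and the following hold.*

1. *$f-f_0$ is affine with coefficients $O(\varepsilon)$. It is constant if $\alpha=0$.*
2. *$\Xi$ maps $\Lambda\cap\{t\le-\frac34\}$ into $W^u$ and $\Lambda\cap\{t\ge\frac34\}$ into $W^s$. The function $R(\theta,t,0)$ vanishes for $|t|\ge\frac34$ and has $C^k$ norm at most $Cd$.*
3. *In the polydisc, $R=\sum q_ip_jB_{ij}(q,p)$ with $\|B\|_{C^k}\le C\varepsilon$ and $|B(0)|\le C\nu$.*

**Proof.** We begin in the chart and translate $m_F$ to the origin. Then $W^u$ is a graph $p=\nabla u(q)$, which we straighten by the substitution $(q,p+\nabla u(q))$. After that $W^s$ is a graph $q=\nabla v(p)$ with $\nabla v(0)=0$. We straighten it by $(q+\nabla v(p),p)$, which preserves the plane $p=0$.

The Hamiltonian now equals $F(m_F)$ on both coordinate planes. Its quadratic part is $\langle Eq,p\rangle$ with $E=I+\alpha J+O(\varepsilon)$, where $J$ is the rotation over $\pi/2$. If $\alpha=0$, put $f=f_0+F(m_F)$. If $\alpha\ne0$, then $E$ has simple non-real eigenvalues $\beta_F\pm i\alpha_F$, and $A^{-1}EA=\beta_FI+\alpha_FJ$ for a matrix $A=I+O(\varepsilon)$. In this case we also substitute $(Aq,A^{-T}p)$ and put
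$$f=f_0+F(m_F)+(\alpha_F-\alpha)H_1+(\beta_F-1)H_2 .$$
In both cases Taylor's formula gives property 3.

Each substitution is the time-one map of a Hamiltonian of size $O(\varepsilon)$. We cut these Hamiltonians off outside $|q|,|p|\le3b$. The composition is then a global symplectomorphism $\Xi_1$, which is unchanged on $|q|,|p|\le2b$.

In the tube, $\Xi_1(\Lambda)$ is the graph of a closed form $\zeta^1$. It agrees with $\zeta^u$ for $t\le-L+\frac12$ and with $\zeta^s$ for $t\ge L-\frac12$. So the three forms have the same period over the $\theta$-circle, and
$$\zeta^u-\zeta^s=dw\qquad\text{on }|t|\le2 .$$
In particular $\Delta=\partial_\theta w(\cdot,0)$ has mean zero. We normalise $w(\cdot,0)$ to have mean zero too.

The Hamiltonian $F$ has the same constant value on both graphs. Subtracting the two values gives
$$Y\cdot\nabla w=0,\qquad Y=\int_0^1\partial_HF(\theta,t,\zeta^s+s\,dw)\,ds=(\alpha,1)+O(\varepsilon).$$
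Thus $w$ is constant along a vector field transverse to $t=0$, and $\|w\|_{C^{k+1}}\le Cd$.

Let $\zeta$ be the closed form that equals $\zeta^u$ for $t\le-\frac12$, equals $\zeta^u-d(\chi w)$ for $|t|\le2$, and equals $\zeta^s$ for $t\ge\frac12$. The translation
$$\Xi_2(\theta,t,H)=(\theta,t,H+\zeta-\zeta^1)$$
is symplectic. It is the identity for $|t|\ge L-\frac12$, so it extends by the identity over the polydisc. Put $\Xi=\Xi_2\circ\Xi_1$.

In the tube, $\Xi(\Lambda)$ is the graph of $\zeta$. On this graph $F-F(m_F)$ vanishes for $|t|\ge\frac12$, and its $C^k$ norm is at most $C\|w\|_{C^{k+1}}$. Since $\Xi$ changes $t$ by $O(\varepsilon)$, property 2 follows. $\square$

From now on $(\alpha_F,\beta_F)=\nabla f(0)$ and $\kappa=\alpha_F/\beta_F$. For $0<r\le4\rho$ we rescale by
$$H=ry,\qquad n(y)=\frac{f(ry)-f(0)}r,\qquad R_r(\theta,t,y)=\frac{R(\iota(\theta,t,ry))}r .$$
Then $X_G$ is the Hamiltonian vector field of $n+R_r$ for the form $d\theta\wedge dy_1+dt\wedge dy_2$. We write $n_i=\partial n/\partial y_i$, and $\Theta,T$ for $\Theta(ry),T(ry)$.

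On $\frac12\le|y|\le4$ we have $\nabla n=(\alpha_F,\beta_F)+O(r)$, and the higher derivatives of $n$ are $O(r)$. By (2.1), $T=\log(1/r)+O(1)$, and the $y$-derivatives of $\Theta$ and $T$ are bounded uniformly in $r$.

**Proposition 3.2.** *For $\frac12\le|y|\le4$ and $-10\le t\le T+10$, the function $R_r$ and its derivatives up to order $k$ are bounded by*
$$e(t)=C\Big(\varepsilon+\frac dr\Big)\big(e^{-|t|}+e^{-|t-\log(1/r)|}\big)+C\nu .$$
*The integral of $e$ over this range is $O(\eta(r))$. For $1\le t\le T-1$ the term $d/r$ may be omitted.*

**Proof.** For $|t|\le L+1$ we write
$$R_r=\frac{R(\theta,t,0)}r+\int_0^1y\cdot\partial_HR(\theta,t,sry)\,ds$$
and use property 2. The range $|t-T|\le L+1$ is reduced to this one by the deck translation, whose derivatives are bounded.

For $L+1\le t\le T-L$ the point lies in the polydisc, and
$$q=b\,e^{t-T+L+i(\theta-\Theta)},\qquad p=r(y_2+iy_1)/\bar q .$$
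The derivatives of $q$ are $O(|q|)$, those of $p$ are $O(|p|)$, and $|q||p|=r|y|$. By property 3, $R_r$ and its derivatives are $O(\nu+\varepsilon|q|+\varepsilon|p|)$. Finally, $|p|\le Ce^{-t}$ and $|q|\le Ce^{t-T}$. $\square$

**Corollary 3.3.** *Let $\eta=\eta(r)\le c$ and $0\le s\le1$. An orbit of $G_s=n+sR_r$ through a point with $\frac34\le|y|\le3$ can be parametrised by $t$ over the range $-9\le t\le T+9$. It satisfies*
$$y(t)=y(t_0)+O(\eta),\qquad \theta(t)=\theta(t_0)+(t-t_0)\frac{n_1}{n_2}(y(t_0))+O(\eta).$$
*The derivatives of $(\theta(t),y(t))$ with respect to $(\theta(t_0),y(t_0))$ are bounded up to order $k-1$. For orbit segments in $1\le t\le T-1$, all this holds with $\varepsilon+\nu\log(1/r)$ in place of $\eta$, whatever the size of $d/r$.*

**Proof.** We have $\partial_{y_2}G_s\ge\frac12$, so the orbit equations are
$$\frac{d}{dt}(\theta,y_1,y_2)=\frac{(\partial_{y_1}G_s,\,-\partial_\theta G_s,\,-\partial_tG_s)}{\partial_{y_2}G_s}=\Big(\frac{n_1}{n_2},0,0\Big)+O(e(t)).$$
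The $(\theta,y)$-derivatives of the right-hand side of orders $1$ to $k-1$ are $O(r+e(t))$. Their integral over the whole range is $O(r\log(1/r)+\eta)$, which is bounded. Integration and Gronwall's inequality give the claims. $\square$

Although one turn takes a time of order $\log(1/r)$, the perturbation can be collected in a slab of fixed width. We write $A_r=\{r<|H|<2r\}\subset\mathbb R^2$.

**Proposition 3.4.** *Let $\eta=\eta(r)$ and $\sqrt\eta\le\gamma\le c$. There are a smooth function $P$ and a symplectomorphism $\Psi$ of $H^{-1}(A_r)$ with the following properties.*

1. *$P$ is supported in the slab $|t|\le3$ of the tube, and $\|P\|_{C^{k_0}}\le C\eta$ in the variables $(\theta,t,y)$.*
2. *$\Psi$ is the identity near the boundary. It changes $y$ by $O(\eta)$ and $(\theta,t)$ by $O(\sqrt\eta)$.*
3. *For $1+3\gamma<|y|<2-3\gamma$, the map $\Psi$ is $O(\eta)$-close to the identity in $C^1$, and $(n+R_r)\circ\Psi=n+P$.*

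**Proof.** Solve $X_{G_s}u_s=R_r$ on $0\le t\le T$, with $u_s=0$ at $t=0$. The solution is the integral of $R_r/\partial_{y_2}G_s$ with respect to $t$ along orbits. By Proposition 3.2 and Corollary 3.3, $u_s$ and its $(\theta,y)$-derivatives up to order $k-1$ are $O(\eta)$. The equation then gives the same bound for the derivatives that involve $t$. Put
$$g_s=\chi(t-\tfrac32)\,\chi(T-t-\tfrac32)\,u_s .$$
This function vanishes near $t=0$ and $t=T$, so it is a smooth function on the torus bundle.

Let $\Psi_s$ be the flow of the time-dependent field $X_{g_s}$. It is $O(\eta)$-close to the identity in $C^{k-2}$, and
$$\frac d{ds}(G_s\circ\Psi_s)=(R_r-X_{G_s}g_s)\circ\Psi_s .$$
The bracket on the right is supported in the part $|t|\le2$ of the tube, and it is $O(\eta)$ in $C^{k-2}=C^{k_0}$. Let $P$ be the integral of the right-hand side over $0\le s\le1$.

Now multiply $g_s$ by a function of $|y|$ with gradient $O(1/\gamma)$, equal to $0$ within distance $\gamma$ of the boundary circles and to $1$ beyond distance $2\gamma$. Let $\Psi$ be the time-one map of the product. It changes $y$ by $O(\eta)$, which is less than $\gamma$, and $(\theta,t)$ by $O(\eta/\gamma)$. Beyond distance $3\gamma$ it coincides with $\Psi_1$. $\square$

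## 4 Renormalised frequencies

The frequency map of $n$ degenerates as $r\to0$, because $T$ grows. We therefore remove a constant time from each turn. Put
$$\tau=\frac{\log(1/r)+\partial_2S(0)-25}{\beta_F},\qquad (\hat\Theta,\hat T)=(\Theta,T)-\tau\nabla n-(2\pi j,0).$$
For small $\rho$ we have $\tau\ge10$. With a local branch of the argument and a suitable integer $j$, formula (2.1) gives
$$\hat\Theta=\theta_r+\arg(y_2+iy_1)+O\big(r\log\tfrac1r\big),\qquad \hat T=25-\log|y|+O\big(r\log\tfrac1r\big),\tag{4.1}$$
where $0\le\theta_r<2\pi$. These estimates hold on complex balls of a fixed radius around the points of $1\le|y|\le2$. For real $y$ we have $20\le\hat T\le30$.

Let $\varphi^s$ be the flow of $n$, which translates $(\theta,t)$ over $s\nabla n(y)$. Let $\mathcal D$ and $\hat{\mathcal D}$ be the translations over $(\Theta,T)$ and $(\hat\Theta,\hat T)$. These maps are symplectic, they commute, and
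$$\mathcal D=\hat{\mathcal D}\circ\varphi^\tau .\tag{4.2}$$
The quotient of $(\theta,t,y)$-space by $\mathcal D$ is the original bundle. We call the quotient by $\hat{\mathcal D}$ the *shortened bundle*. The slab $|t|\le3$ embeds in both, so $n+P$ is a Hamiltonian on both.

**Proposition 4.1.** *The annulus $1<|y|<2$ can be cut by finitely many circles and rays into cells $Q$, independent of $r$ and $F$, with the following property. Over each cell the shortened bundle has analytic action-angle coordinates $(a,\phi)$. The coordinate change and its inverse have uniformly bounded derivatives. On a complex neighbourhood of the cell, of fixed size, the frequency map $\omega=\partial n/\partial a$ is injective, and $\partial\omega/\partial a$ and its inverse are bounded by $C$.*

**Proof.** The vector $(\hat\Theta,\hat T)$ is the gradient of an analytic function $2\pi a_2(y)$. Put $a_1=y_1$ and define the angles by
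$$(\theta,t)=\phi_1(1,0)+\frac{\phi_2}{2\pi}(\hat\Theta,\hat T).$$
Then $\theta\,dy_1+t\,dy_2=\phi_1da_1+\phi_2da_2$, so the change is canonical. Its derivatives and those of its inverse are bounded, by (4.1) and because $\det\partial a/\partial y=\hat T/2\pi$. The frequencies are
$$\omega_1=n_1-n_2\frac{\hat\Theta}{\hat T},\qquad\omega_2=\frac{2\pi n_2}{\hat T}.$$
The Jacobian determinant of $(\arg(y_2+iy_1),-\log|y|)$ is $-1/|y|^2$. Hence
$$\det\frac{\partial\omega}{\partial y}=-\frac{2\pi\beta_F^2}{\hat T^3|y|^2}+O\big(r\log\tfrac1r\big),$$
which is bounded away from zero if $\rho$ is small.

The second derivatives of $a(y)$ and $\omega(y)$ are uniformly bounded on complex balls of a fixed radius. By the inverse function theorem, both maps are uniformly invertible on smaller balls of a fixed radius. We choose the cells small compared with that radius. $\square$

## 5 Monodromy down to the splitting

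We use Pöschel's theorem [9, Theorem A and pp. 681–682], with Diophantine exponent $2$ and with his Hölder norm bounded by a $C^{k_0}$ norm. For a map close to the identity, $\|\cdot\|_\gamma$ denotes the $C^1$ norm after the actions have been divided by $\gamma$.

**Theorem 5.1 (KAM).** *There is an integer $k_0$ with the following property. Let $A\subset\mathbb R^2$ be open and bounded, and let $n$ be real analytic on the complex $1/K$-neighbourhood of $A$. Suppose that $\omega=\partial n/\partial a$ is injective there, and that $\partial\omega/\partial a$ and its inverse are bounded by $K$. Let $A^\gamma$ be the set of $a\in A$ for which $\omega(a)$ has distance at least $\gamma$ to the boundary of $\omega(A)$ and*
$$|\omega(a)\cdot l|\ge\gamma|l|^{-2}\qquad\text{for all }l\in\mathbb Z^2\setminus\{0\}.$$
*If $\delta$ and $\gamma$ are small enough, depending only on $K$, and $P$ is a $C^\infty$ function with $\|P\|_{C^{k_0}}\le\delta\gamma^2$, then there is a $C^\infty$ diffeomorphism $\hat\Phi$ of $A\times\mathbb T^2$, equal to the identity near the boundary, such that*
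$$\hat\Phi^*X_{n+P}=X_n\ \text{ on }A^\gamma\times\mathbb T^2,\qquad\|\hat\Phi-\mathrm{id}\|_\gamma\le C(K)\,\delta .$$

We can now prove the main result. Call a radius $r=2^{-j}\rho$, $j\ge1$, *admissible* if $\eta(r)\le c_0$, where $c_0$ is a small constant. Let $r_F$ be the infimum of the admissible radii, and put $V=\{r_F<|H|<\rho\}$. Since $\eta$ decreases with $r$, the admissible annuli $A_r$ fill $V$ up to their boundary circles. Moreover,
$$r_F\le Cd\quad\text{if }\alpha\ne0,\qquad\qquad r_F\le C\big(d+e^{-c/\varepsilon}\big)\quad\text{if }\alpha=0 .\tag{5.1}$$

**Theorem 5.2.** *There are positive constants $\rho,\varepsilon_0,c_0,C$, depending only on the integrable system, such that the following holds for every $C^\infty$ Hamiltonian $F$ with $\varepsilon\le\varepsilon_0$. There are a $C^\infty$ diffeomorphism $\Phi$ of $H^{-1}(V)$ and a relatively closed, nowhere dense set $V_F\subset V$ such that*
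$$(\Xi\circ\Phi)^*X_F=X_{f(H)}\qquad\text{on }H^{-1}(V_F).$$
*For every admissible $r$:*

1. *$\Phi$ preserves $H^{-1}(A_r)$, and there $|H\circ\Phi-H|\le Cr\sqrt{\eta(r)}$.*
2. *The set $A_r\setminus V_F$ has relative area at most $C\sqrt{\eta(r)}$ in $A_r$.*
3. *The invariant tori $\Xi\Phi(H^{-1}(h))$, $h\in V_F$, fill $\Xi(H^{-1}(A_r))$ up to a relative volume $C\sqrt{\eta(r)}$.*

**Proof.** Fix an admissible $r$ and a cell $Q$. Let $\delta$ be a small constant and put $\gamma=(C\eta(r)/\delta)^{1/2}$. If $c_0$ is small, Propositions 3.4 and 4.1 allow us to apply Theorem 5.1 to $n+P$ on the shortened bundle over $Q$.

We lift the resulting map to $(\theta,t,y)$-space and write it as $\hat\Phi=\mathrm{id}+(E_1,E_2)$, where $E_1$ displaces $(\theta,t)$ and $E_2$ displaces $y$. The lift commutes with $\hat{\mathcal D}$. It is $O(\delta)$-close to the identity in $C^1$ in the variables $(\theta,t,y/\gamma)$. Let $Q^\gamma\subset Q$ be the set over which it is a conjugacy.

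We now put the removed time back. Choose a smooth function $\psi:\mathbb R\to[0,\tau]$ with $0\le\psi'\le1$, such that $\psi(u)=0$ for $u\le-\frac12$, $\psi(u)=\tau$ for $u\ge\tau+\frac12$, and $|\psi(u)-u|\le1$ on $[-1,\tau+1]$. For $x=(\theta,t,y)$ with $-7<t<T+7$ define
$$u(x)=\frac{t-8}{n_2(y)},\qquad s(x)=\psi(u(x)),\qquad \Phi_Q(x)=\varphi^{s(x)}\,\hat\Phi\,\varphi^{-s(x)}(x).$$
Where $u<-\frac12$, and in particular for $|t|<7$, we have $\Phi_Q=\hat\Phi$. Where $u>\tau+\frac12$, and in particular for $|t-T|<7$, equation (4.2) gives $\Phi_Q=\mathcal D\hat\Phi\mathcal D^{-1}$. So $\Phi_Q$ descends to the original bundle. In these two regions it conjugates $X_n$ to $X_{n+P}$ over $Q^\gamma$.

Next let $-1<u(x)<\tau+1$ and $y\in Q^\gamma$. The point $\hat x=\varphi^{-s(x)}(x)$ and its image under $\hat\Phi$ both have $5<t<11$. There $P$ vanishes on the shortened bundle, so $\hat\Phi$ commutes with the flow of $n$ for short times at $\hat x$. It follows that $\varphi^s\hat\Phi\varphi^{-s}(x)$ does not depend on $s$ near $s(x)$. Therefore $\Phi_Q$ takes $X_n$ to $X_n$ at $x$. The point $\Phi_Q(x)$ has $5<t<T-9$, where $P$ vanishes on the original bundle. Thus $\Phi_Q^*X_{n+P}=X_n$ on all tori over $Q^\gamma$.

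To see that $\Phi_Q$ is a diffeomorphism, we write
$$\Phi_Q(x)-x=\Big(E_1+s(x)\big[\nabla n(y+E_2)-\nabla n(y)\big],\ E_2\Big),$$
with $E_1,E_2$ evaluated at $\hat x$. The second and third derivatives of $n$ are $O(r)$, and $r\tau$ is bounded. So $s$ and $x\mapsto\hat x$ have bounded derivatives, and $\Phi_Q$ is $O(\delta)$-close to the identity in $C^1$ in the variables $(\theta,t,y/\gamma)$. It is also the identity near the boundary of the cell. For small $\delta$ it is a proper local diffeomorphism of degree one, hence a diffeomorphism. Its Jacobian lies between $\frac12$ and $2$.

The maps $\Phi_Q$ of the different cells fit together to a diffeomorphism $\Phi_r$ of $H^{-1}(A_r)$. We put $\Phi=\Psi\circ\Phi_r$ there. These maps are the identity near the boundary circles, so they fit together to a diffeomorphism of $H^{-1}(V)$. This remains true if $r_F=0$, because the family of annuli is locally finite in $V$.

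Let $V_F\cap A_r$ consist of the points $ry$ with $y$ in some $Q^\gamma$ and $1+5\gamma\le|y|\le2-5\gamma$. Since $\Phi_r$ changes $y$ by less than $\gamma$, Proposition 3.4 gives the conjugacy and statement 1.

The sets $\omega(Q)$ are uniformly bi-Lipschitz images of finitely many fixed cells. The boundary layers therefore have area $O(\gamma)$. The resonant strips have total area at most $C\sum_l\gamma|l|^{-3}=O(\gamma)$. This proves statement 2.

The Liouville volume projects to $2\pi T\,dH_1dH_2$, and $T$ varies by a bounded factor on $A_r$. Statement 3 now follows from the bound on the Jacobian, because $\Psi$ and $\Xi$ are symplectic. $\square$

The tori $\Xi\Phi(H^{-1}(h))$, $h\in V$, form a smooth bundle that interpolates the KAM tori. It is isomorphic to the Liouville bundle. By (2.1), its monodromy along any circle in $V$ around the origin is $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in a suitable basis.

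**Remark 5.3.** The function $f(H)$ differs from $F_0$ only by a correction of the energy and the eigenvalues at the equilibrium. If we omit the matrix $A$ in Proposition 3.1, the same proof gives a conjugacy to $X_{F_0}$ itself, with $\nu=\varepsilon$ for every $\alpha$. The inner radius is then still $O(\varepsilon)$. On a fixed annulus $\eta=O(\varepsilon)$, and we recover the conclusion of [10].

**Remark 5.4.** If $F=F_0+g_1H_1+g_2H_2$, with arbitrary small smooth functions $g_1,g_2$ on $M$, then $\Lambda$ is invariant and $d=0$. For $\alpha\ne0$ the KAM tori of such a system have monodromy in every neighbourhood of $\Lambda$, whether or not $F$ is integrable.

## 6 The size of the hole

A *primary torus* is an invariant topological two-torus in $M_{2\rho}\setminus\{m_F\}$ that lies in a level set of $F$ and meets the section $t=0$ of the tube in a Jordan curve winding once around the $\theta$-circle. We call it a *graph torus* if this curve is a graph over $\theta$. The tori of Theorem 5.2 are graph tori, because $\Xi\Phi$ is $C^1$-close to the identity along the corresponding Liouville tori in the tube.

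We study primary tori in the coordinates in which the Hamiltonian is $G$. Let $\Sigma_\pm$ be the sections $t=\pm1$ of the tube. The flow defines a short passage $\mathcal G:\Sigma_-\to\Sigma_+$. For $\alpha\neq0$, Corollary 3.3 also gives a long passage $\mathcal L:\Sigma_+\setminus\Lambda\to\Sigma_-\setminus\Lambda$ past the equilibrium.

**Proposition 6.1.** *The short passage changes $\theta$ by a bounded amount, and*
$$H_1\circ\mathcal G=H_1+\xi(\theta)+O(\varepsilon|H|),\tag{6.1}$$
*where $\|\xi\|_{C^1}\le Cd$, $\max\xi\ge c_1d_*$ and $\min\xi\le-c_1d_*$ for a constant $c_1>0$. The same holds for $\mathcal G^{-1}$, with another function $\xi$. If $\alpha\ne0$, then*
$$H\circ\mathcal L=H+O(\varepsilon|H|),\qquad \theta\circ\mathcal L=\theta-\kappa\log|H|+O(1).\tag{6.2}$$
*On each level set of $G$ the last term is a continuous real function, bounded uniformly in the level.*

**Proof.** The map $\mathcal G$ is $O(\varepsilon)$-close in $C^1$ to the corresponding map of $f(H)$, which preserves $H$. This gives (6.1) with $\xi(\theta)=H_1(\mathcal G(\theta,0))$. On $\Lambda$ the $H$-component of $X_G$ is $O(d)$ in $C^1$, so Gronwall's inequality gives $\|\xi\|_{C^1}\le Cd$.

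The level $F=F(m_F)$ meets the section $t=0$ in an annulus with coordinates $(\theta,H_1)$. In this annulus $W^u$ and $W^s$ are graphs of bounded slope whose difference is $\Delta$. So $W^u$ has points on both sides of $W^s$ at distance at least $cd_*$. The map $\Xi^{-1}$, followed by the flow, carries this annulus into $\Sigma_+$ in a uniformly bi-Lipschitz way. It takes $W^s$ to the circle $H_1=0$ and $W^u$ to the curve $\mathcal G(\cdot,0)$. This proves the bounds on $\max\xi$ and $\min\xi$. For $\mathcal G^{-1}$, exchange the two manifolds.

If $\alpha\ne0$, then $\nu=0$. The last statement of Corollary 3.3, with $r=|H|$, gives the first formula of (6.2). Together with (2.1) it also gives
$$\theta\circ\mathcal L=\theta-\kappa\log|H|-\arg z+O(1).$$
On $\Sigma_\pm$ we have
$$G-G(m)=\alpha_FH_1+\beta_FH_2+O\big((\varepsilon+\rho)|H|\big).\tag{6.3}$$
Hence on each level set $H$ avoids a fixed sector around one of the two directions $\pm(\alpha,1)$. So $\arg z$ has a bounded continuous branch there. $\square$

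Let $\ell(F)$ be the distance from $m_F$ to the union of all primary tori, in a fixed Riemannian metric.

**Theorem 6.2.** *Let $\varepsilon$ be small enough. For every $\alpha$, no primary torus is contained in $\Xi(\{|H|<cd_*\})$. If $\alpha\ne0$, then*
$$c\,d_*\le\ell(F)^2\le C\,d .$$
*In particular, for $\alpha\neq0$ primary tori accumulate on $m_F$ if and only if the pinched torus does not split.*

**Proof.** We start with the upper bound. By (5.1) there is an admissible $r\le Cd$, or an arbitrarily small admissible $r$ if $d=0$. Since $c_0$ is small, $V_F$ contains some $h\in A_r$. The torus $H^{-1}(h)$ has a point with $|q|=|p|=\sqrt{|h|}$. The map $\Phi$ changes $t$ by a bounded amount and keeps $H$ in $A_r$. So the image torus passes within $C\sqrt r$ of $m_F$.

For the other statements we may assume $d_*>0$. Let $\mathcal T$ be a primary torus and put $\Gamma_\pm=\Xi^{-1}(\mathcal T)\cap\Sigma_\pm$. These are Jordan curves on which $\theta$ takes all values, and $\mathcal G(\Gamma_-)=\Gamma_+$. We have $H\ne0$ on them, since otherwise $\mathcal T$ would meet $W^u$ or $W^s$ and contain $m_F$.

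Put $\lambda=c_1/4$. Formula (6.1) has the following consequence.

$(*)$ *If $\theta$ takes all values on a path in $\Sigma_-$ with $|H|\le\lambda d_*$, then $H_1$ takes all values between $-2\lambda d_*$ and $2\lambda d_*$ on its image under $\mathcal G$. The same holds for paths in $\Sigma_+$ and $\mathcal G^{-1}$.*

Applied to $\Gamma_-$, this proves the first statement of the theorem.

Now let $\alpha\ne0$, so that $\mathcal L(\Gamma_+)=\Gamma_-$ and $|\kappa|\ge|\alpha|/2$. Suppose that $\mathcal T$ passes within $c'\sqrt{d_*}$ of $m_F$. At the corresponding point $|H|=|q||p|\le Cc'^2d_*$. By Corollary 3.3, the orbit of this point crosses $\Sigma_+$ with $|H|$ at most twice as large. By (6.3), the energy satisfies $|G-G(m)|\le Cc'^2d_*$. Using (6.3) again, we find a number $\lambda'=Cc'^2$ with two properties:

- $\Gamma_+$ has a point with $|H|\le\lambda'd_*$;
- every point of $\Gamma_\pm$ with $H_1=0$ has $|H|\le\lambda'd_*$.

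We show that this is impossible if $c'$ is small. The *length* of an arc will mean the oscillation of a continuous lift of $\theta$ along it. Call an arc *thin* if it has length $2\pi$ and $|H|\le\lambda d_*$ on it. Call it *steep* if the range of $|H|$ on it is exactly $[\lambda'd_*,\frac12\lambda d_*]$.

Let $g$ be a steep arc in $\Gamma_+$. By (6.2), $|H|\le\lambda d_*$ on $\mathcal Lg$, and
$$\operatorname{length}(g)+\operatorname{length}(\mathcal Lg)\ge|\kappa|\log\frac{\lambda}{2\lambda'}-C .\tag{6.4}$$
The same holds for a steep arc in $\Gamma_-$ and $\mathcal L^{-1}$. The right-hand side is as large as we please if $c'$ is small.

The curve $\Gamma_+$ has a point with $|H|\ge\frac12\lambda d_*$. Otherwise we would have $|H|\le\lambda d_*$ on $\Gamma_-$, and $(*)$ would give a contradiction. So $\Gamma_+$ contains a steep arc. By (6.4), one of the curves $\Gamma_\pm$ contains a thin arc.

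Suppose that $\Gamma_-$ does. The image of this arc under $\mathcal G$ has length at most $2\pi+C$. By $(*)$ the image has a point with $H_1=0$ and a point with $|H|\ge2\lambda d_*$. It therefore contains a steep arc $g$ of length at most $2\pi+C$. By (6.4), $\mathcal Lg$ has length at least $6\pi$, so it contains two disjoint thin arcs.

The map $\mathcal L\mathcal G$ is injective. Repeating the argument, we find $2^N$ disjoint thin arcs in $\Gamma_-$ for every $N$. But a parametrisation of $\Gamma_-$ is uniformly continuous, so the parameter intervals of thin arcs cannot be arbitrarily short. This is a contradiction. If the first thin arc lies in $\Gamma_+$, we argue in the same way with $\mathcal L^{-1}\mathcal G^{-1}$. $\square$

**Corollary 6.3.** *Let $F_\mu$ be a smooth family through $F_0$. Suppose that its splitting function is $\mu^j\Delta_j+O(\mu^{j+1})$ with $\Delta_j\not\equiv0$. Then for small $\mu\neq0$ the bundle of Theorem 5.2 has inner radius of order $|\mu|^j$, and no primary torus lies in $\Xi(\{|H|<c|\mu|^j\})$. If $\alpha\neq0$, then*
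$$c|\mu|^{j/2}\le\ell(F_\mu)\le C|\mu|^{j/2}.$$
*Here the constants depend on the family.*

**Proof.** The splitting function is smooth in $(\mu,\theta)$, and $\Delta_j$ has mean zero. So $d$ and $d_*$ are both of exact order $|\mu|^j$, while $\varepsilon=O(\mu)$. Now apply (5.1) and Theorem 6.2. $\square$

The generic case is $j=1$. Indeed, integrating $\dot H_1=-\partial_\theta F_\mu$ along the unperturbed homoclinic orbits $x_\theta(s)$ gives the Melnikov formula
$$\Delta_1(\theta)=-\frac d{d\theta}\int_{-\infty}^{\infty}\big(F_1(x_\theta(s))-F_1(m)\big)\,ds,\qquad F_1=\partial_\mu F_\mu|_{\mu=0}.$$

The measure estimate of Theorem 5.2 is also attained wherever $d/r$ dominates $\varepsilon$. The reason is that monodromy forces a resonance of lowest order into every annulus.

**Proposition 6.4.** *Let $\alpha\ne0$ and $K\ge1$. There is a constant $c_K>0$ with the following property. If $0<d\le Kd_*$, $r\le c_K$ and $\varepsilon/c_K\le d/r\le c_K$, then a proportion at least $c_K\sqrt{d/r}$ of the volume of $\Xi(H^{-1}(A_r))$ lies on no graph torus.*

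**Proof.** In this proof constants may depend on $K$, and $o(\cdot)$ refers to $c_K\to0$. Put $u=d/r$, so that $\eta(r)\le2u$. By Corollary 3.3 and Proposition 6.1, the return map $\mathcal L\mathcal G$ of $\Sigma_-$ satisfies
$$y_1'=y_1+\xi(\theta)/r+o(u),\qquad\theta'=\theta+\Omega(y)+O(u),\qquad \Omega=T\,\frac{n_1}{n_2}-\Theta .$$
Conservation of $G$ gives $y_2'-y_2=-\kappa(y_1'-y_1)+o(u)$. By (2.1),
$$\Omega=\text{const}-\kappa\log|y|-\arg(y_2+iy_1)+o(1)\qquad\text{in }C^2 .$$
It follows that
$$\Omega(y')-\Omega(y)=a(y)\frac{\xi(\theta)}r+o(u),\qquad a(y)=\frac{(\kappa^2-1)y_2-2\kappa y_1}{|y|^2}.$$

The function $\Omega$ changes by $2\pi$ around each circle. So some curve $\Omega=2\pi j$ crosses the annulus $\frac54\le|y|\le\frac74$. This curve is $C^1$-close to a logarithmic spiral, while $a$ vanishes only on a line through the origin. Hence the curve contains an arc $\mathcal J$ of Euclidean length at least $c$ on which $|a|\ge c$.

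By the bounds on $\xi$, there is an interval $I$ of length at least $c$ on which $\xi$ has the same sign as $a|_{\mathcal J}$ and $|\xi|\ge cd$. For $\theta\in I$ and $y$ near $\mathcal J$, each return therefore increases $\Omega$ by an amount between $c_2u$ and $Cu$.

Let $s=c_3\sqrt u$. Start with $\theta$ in the middle third of $I$, with $y$ near $\mathcal J$, and with $-2s\le\Omega-2\pi j\le-s$. As long as $\theta$ stays in $I$, it takes at most $3s/(c_2u)+1$ returns to reach $\Omega-2\pi j\ge s$. During these returns $y$ moves by $O(\sqrt u)$. Modulo $2\pi$, the angle $\theta$ moves by at most
$$\Big(\frac{3s}{c_2u}+1\Big)(2s+Cu)=\frac{6c_3^2}{c_2}+o(1).$$
So $\theta$ does stay in $I$ if $c_3$ is small.

Let $\vartheta_0,\vartheta_1,\dots$ be the angles at which the corresponding orbit of $F$ crosses $t=0$. We lift them by following the orbit and subtracting $\Theta+2\pi j$ at each turn, with the branch of $\Theta$ that is continuous on the energy level. Then
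$$\vartheta_{i+1}-\vartheta_i=\Omega(y^{(i)})-2\pi j+O(u),$$
where $y^{(i)}$ is the value of $y$ at the $i$-th return. This difference is negative at first and positive later. On a graph torus, however, the $\vartheta_i$ would form an orbit of an increasing homeomorphism of $\mathbb R$, and such an orbit is monotone.

So our starting points lie on no graph torus. They have measure at least $c\sqrt u$ in $(\theta,y)$. During one turn their orbits sweep out a volume of at least $cr^2\sqrt u\,\log(1/r)$. The volume of $H^{-1}(A_r)$ is at most $Cr^2\log(1/r)$. $\square$

**Remark 6.5.** For $\alpha=0$ the term $e^{-c/\varepsilon}$ in (5.1) cannot be omitted. Take $F_0=H_2$ and
$$F=H_2+\mu\,g\cdot(q_1p_1-q_2p_2),$$
where $\mu>0$ is small and $g$ is supported in the chart and equals $1$ on the polydisc. Then $d=0$ and $\Xi=\mathrm{id}$.

Suppose that $|H-h|\le|h|/10$ on a primary torus, with $h\neq0$. Where the torus enters the polydisc, $\arg p$ takes all values and $\arg q=\arg p-\arg z$. Each of the conditions
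$$|\sin\arg p|\ge1/\sqrt2,\qquad|\cos(\arg p-\arg(h_2+ih_1))|\ge1/\sqrt2$$
holds on a closed set that has half the measure of the circle. So both hold at some point, and there $|q_1p_2|\ge|H|/3$.

The orbit of this point stays in the polydisc for a time at least $\frac12\log(b^2/|H|)$. During that time $|q_1p_2|$ grows exponentially at rate $2\mu$. Since $|H|\ge|q_1p_2|$, this contradicts our assumption as soon as $|h|\le e^{-C/\mu}$. So the conclusion of Theorem 5.2 fails below that radius.

## 7 Discussion

In [10] and [2] the Cantor bundle with monodromy lies over a region that is fixed in advance. We have continued it inwards until the splitting of the pinched torus stops it. For non-real eigenvalues, the hole that remains is bounded above and below in terms of the splitting alone. It disappears exactly when the stable and unstable manifolds still join in a pinched torus.

Rink suggested that exceptionally many tori might persist near a focus-focus singularity. For graph tori and non-real eigenvalues, Proposition 6.4 shows the opposite. If the Melnikov function $\Delta_1$ does not vanish identically, the proportion lost in the shell $|H|\sim r$ is of exact order $\sqrt{\varepsilon/r}$ for $C\varepsilon\le r\le c$. It grows towards the pinched torus.

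Some questions remain. The two bounds of Theorem 6.2 use different measures of $\Delta$. They have the same order in the families of Corollary 6.3, but not for rapidly oscillating splitting functions. For real eigenvalues and $d=0$, we have not decided when primary tori far from the Liouville tori approach the equilibrium. We have also not considered secondary tori or fibres with several pinch points.

## References

[1] L. Biasco and L. Chierchia, *Singular KAM theory*, arXiv:2309.17041.

[2] H. W. Broer, R. H. Cushman, F. Fassò and F. Takens, *Geometry of KAM tori for nearly integrable Hamiltonian systems*, Ergodic Theory Dynam. Systems **27** (2007), 725–741.

[3] R. L. Devaney, *Homoclinic orbits in Hamiltonian systems*, J. Differential Equations **21** (1976), 431–438.

[4] H. R. Dullin and S. Vũ Ngọc, *Vanishing twist near focus-focus points*, Nonlinearity **17** (2004), 1777–1785.

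[5] A. Katok and R. Krikorian, *On the accumulation of separatrices by invariant circles*, Ergodic Theory Dynam. Systems **42** (2022); arXiv:2109.10137.

[6] D. Kong and L. Wang, *Quantitative accumulation of invariant circles near a non-splitting separatrix*, arXiv:2611.16616.

[7] V. F. Lazutkin, *The width of the instability zone around separatrices of a standard mapping*, Dokl. Akad. Nauk SSSR **313** (1990), 268–272.

[8] A. G. Medvedev, *On the measure of the KAM-tori in a neighbourhood of a separatrix*, Sb. Math. **215** (2024), 755–774.

[9] J. Pöschel, *Integrability of Hamiltonian systems on Cantor sets*, Comm. Pure Appl. Math. **35** (1982), 653–696.

[10] B. Rink, *A Cantor set of tori with monodromy near a focus-focus singularity*, Nonlinearity **17** (2004), 347–356; arXiv:nlin/0306058.

[11] D. Treschev, *Width of stochastic layers in near-integrable two-dimensional symplectic maps*, Physica D **116** (1998), 21–43.

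[12] J. Vey, *Sur certains systèmes dynamiques séparables*, Amer. J. Math. **100** (1978), 591–614.

[13] S. Vũ Ngọc, *On semi-global invariants for focus-focus singularities*, Topology **42** (2003), 365–380.

[14] N. T. Zung, *Kolmogorov condition for integrable systems with focus-focus singularities*, Phys. Lett. A **215** (1996), 40–44.
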